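\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bV}{\mathbb V}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
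\newcommand{\by}{\mathbf y}
\newcommand{\bc}{\mathbf c}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\nn}[1]{[\![#1]\!]}

\title[Sharp rates for mean field games with controlled volatility]{Sharp convergence rates for displacement monotone mean field games with controlled volatility and $C^{1,1}$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain sharp rates of convergence for displacement monotone $N$-player games in which the drift and both the idiosyncratic and common volatilities are controlled. Jackson and Tangpi proved the mean-square rate $1/N$ for exact open-loop equilibria, assuming strict monotonicity and bounds on third derivatives. We show that non-strict monotonicity and bounded second derivatives suffice, and that the rate $\eps+1/N$ holds for every $\eps$-Nash equilibrium in open-loop or uniformly Lipschitz closed-loop strategies. If the first derivatives are only Lipschitz for the $2$-Wasserstein distance, the optimal exponent in state dimension $n$ is $\min\{1,\frac23+\frac2{3n},\frac12+\frac2n\}$. We also show that the mean field equilibrium inherits all moments of its initial law, which was left open in their work.
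\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $N$ players whose states in $\R^n$ evolve by
\begin{equation}\label{state}
dX^i_t=b(X^i_t,\alpha^i_t,m^N_{\bX_t})dt+\sigma(X^i_t,\alpha^i_t,m^N_{\bX_t})dW^i_t+\sigma^0(X^i_t,\alpha^i_t,m^N_{\bX_t})dW^0_t,\qquad X^i_0=\xi^i,
\end{equation}
where $m^N_\bx=\frac1N\sum_j\delta_{x^j}$ and the $\xi^i$ are i.i.d.\ with law $m_0$. Player $i$ selects $\alpha^i$ and pays
\begin{equation}\label{cost}
J^{N,i}=\E\bigg[\int_0^TL(X^i_t,\alpha^i_t,m^N_{\bX_t})dt+G(X^i_T,m^N_{\bX_T})\bigg].
\end{equation}
The convergence problem asks how far the equilibrium states $X^{N,i}$ are from conditionally independent copies $X^i$ of the equilibrium state of the mean field game. The main theorem of Jackson and Tangpi \cite[Theorem 2.23]{JT}\footnote{Statements of \cite{JT} are numbered as in its arXiv version of April 2023.} gives
\begin{equation}\label{JTrate}
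\E\Big[\sup_{t\le T}|X^{N,i}_t-X^i_t|^2\Big]\le C/N
\end{equation}
for open-loop Nash equilibria. It has three groups of hypotheses on the Hamiltonian $H$ and the terminal cost $G$: their first derivatives are Lipschitz; both are \emph{strictly} displacement monotone; and their first derivatives in the Euclidean variables have \emph{two further} bounded Lipschitz derivatives in the measure. Without the third, \cite[Corollary 2.24]{JT} gives a rate no better than $N^{-1/2}+N^{-2/n}$, conditionally on a moment bound for the equilibrium which is left open in \cite[Remark 2.25]{JT}.

In this paper we remove the strictness, weaken the third hypothesis, and determine what happens when it is dropped.

\subsection{Our results}
Our main result, Theorem \ref{thm:main}, assumes Lipschitz first derivatives and non-strict displacement monotonicity. It states that every $\eps$-Nash equilibrium satisfies
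\begin{equation}\label{introrate}
\E\Big[\sup_{t\le T}|X^{N,i}_t-X^i_t|^2\Big]\le C(\eps+\rho_N).
\end{equation}
The strategies may be open-loop, or path-dependent feedbacks with a Lipschitz constant independent of $N$. The noise may be degenerate. The rate $\rho_N$ is as follows.

\medskip\noindent\textbf{Bounded second derivatives.} If $D_{mm}H$ and $D_{mm}G$ are bounded, then $\rho_N=1/N$ in every dimension, for every $m_0$ with a second moment. The precise condition, Assumption \ref{ass:second}, is weaker still, and also follows from the third hypothesis of \cite{JT}.

\medskip\noindent\textbf{Lipschitz first derivatives.} With no additional hypothesis, $\rho_N=N^{-1/2}$ in every dimension. If $m_0$ has a moment of order $q>8/3$, this improves to $N^{-\gamma_n}$, up to logarithms when $n\in\{2,8\}$, where
\begin{equation}\label{gamma}
\gamma_n=\begin{cases}1,&n\le2,\\[2pt] \frac23+\frac{2}{3n},&2\le n\le8,\\[2pt] \frac12+\frac2n,&n\ge8.\end{cases}
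\end{equation}
Theorem \ref{thm:sharp} shows that $\gamma_n$ is optimal for every $n$. In particular, for $n\ge3$ the estimate \eqref{JTrate} can fail under the first two hypotheses of \cite{JT}.

\medskip\noindent\textbf{Moments of the equilibrium.} Theorem \ref{thm:mfe} shows that the adjoint processes, including the martingale integrands, grow at most linearly in the state. Consequently every moment of $m_0$ is propagated, which answers the question in \cite[Remark 2.25]{JT}.

\subsection{Comparison with the literature}
Compactness methods identify the limits of approximate equilibria in great generality, without rates \cite{La}. Rates can be derived from a smooth solution of the master equation \cite{CDLL}, which also yields sharp estimates for marginal laws \cite{AL}. The probabilistic approach of Lauri\`ere and Tangpi \cite{LT}, on which \cite{JT} builds, instead applies Sznitman's coupling \cite{Sz} to the Pontryagin systems.

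Three later papers are closest to ours. Bayraktar and Horikawa \cite{BH} extend \cite{JT} to interactions through the controls, and obtain the rate $1/N$ under an additional smoothness hypothesis modelled on that of \cite{JT}. Cirant, Jackson and Redaelli \cite{CJR} and Jackson and M\'esz\'aros \cite{JM} work with $C^2$ costs and constant volatility. They treat closed-loop as well as open-loop equilibria, but their rate towards the mean field limit is that of Fournier and Guillin \cite{FG}, which is $N^{-2/n}$ in high dimension. We obtain $1/N$ at their level of regularity. In Section \ref{sec:controls} we do so in the setting of \cite{JM} itself, which improves both their open-loop and closed-loop rates.

Our results do not contain everything in these works. For constant non-degenerate noise, \cite{CJR,JM} \emph{prove} uniform bounds on closed-loop equilibria, whereas for controlled volatility we \emph{assume} a Lipschitz bound. Also, \cite{BH} allows the law of the controls to enter the dynamics, which we do not.

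\subsection{Proof strategy}
We do not use the maximum principle for the $N$-player game. We freeze the empirical flow of the given equilibrium and solve each player's control problem in that random environment. A quantitative form of Arrow's sufficiency argument (see \cite{AK}) shows that the player is close to this solution. This treats approximate and closed-loop equilibria at once. It also avoids the off-diagonal adjoint processes which appear when the dynamics depend on the measure, and it needs no convexity in the control.

The frozen solutions are compared with the mean field copies through the monotonicity computation of \cite{HP,PW}, as in \cite{JT}. To dispense with strictness, we show that the Hamiltonian structure always provides a domination inequality for the forward coefficients (Lemma \ref{lem:mono}). Inequalities of a similar kind are taken as hypotheses in \cite{Yu}. For uncontrolled volatility, non-strict monotonicity is combined with Gronwall's lemma in \cite{GMMZ,MM}.

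What remains is a sampling error such as $D_xG(x,m^N)-D_xG(x,m)$, with $m^N$ the empirical measure of an i.i.d.\ sample from $m$. Its variance is always $O(1/N)$. For its bias, we use the fact that it is a \emph{gradient}: replacing $D_xG$ by a difference quotient lets us use the regularity of $G$ in $m$, rather than that of $D_xG$. We estimate the bias of the quotient either by the resampling argument of \cite{CST}, or by a martingale which reveals the sample one dyadic cell at a time. The dyadic decomposition is that of \cite{DSS,FG}.

\subsection{Outline of the paper}
Section \ref{sec:results} gives the setting and the statements, and Section \ref{sec:proofs} the proofs. Section \ref{sec:controls} treats interactions through the controls. The appendix proves the well-posedness and stability result for forward-backward systems that is used throughout.

\section{Preliminaries and main results}\label{sec:results}

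\subsection{Notation and probabilistic setup}
Matrices carry the Frobenius inner product. We write $M_q(m)=\int|x|^qm(dx)$, $\cP_2=\cP_2(\R^n)$, and $\cW_1,\cW_2$ for the Wasserstein distances. For an $N$-tuple $\bx$ we set $|\bx|_N^2=\frac1N\sum_j|x^j|^2$, so that $\cW_2(m^N_\bx,m^N_{\bx'})\le|\bx-\bx'|_N$. The symbol $\Delta$ denotes the difference of two objects under comparison.

Fix $T>0$ and $m_0\in\cP_2$. Our probability space carries i.i.d.\ variables $(\xi^i)_{i\ge1}$ of law $m_0$ and $d$-dimensional Brownian motions $(W^i)_{i\ge0}$, all independent. Let $\bF^N=(\cF^N_t)$ be the augmented filtration of $W^0$ and $(\xi^i,W^i)_{i\le N}$. We use the spaces $\bS$ and $\bH$ of continuous adapted, respectively progressive, processes with finite norms
\[
\|X\|_\bS^2=\E\Big[\sup_{t\le T}|X_t|^2\Big],\qquad \|Z\|_\bH^2=\E\int_0^T|Z_t|^2dt.
\]
The set $\cA_N$ of controls consists of the $\R^k$-valued $\bF^N$-progressive processes in $\bH$. A \emph{flow} is a continuous adapted $\cP_2$-valued process $\mu$ with $\|\mu\|^2:=\E[\sup_tM_2(\mu_t)]<\infty$.

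We write $\cL^0$ for the conditional law given $W^0$. For an $\bF^1$-adapted $X\in\bS$, the process $\cL^0(X_t)$ has a version which is a flow adapted to $W^0$ \cite[Vol.~II, Lemma 2.5]{CD}. An $\bF^1$-progressive process is a functional of $(\xi^1,W^1,W^0)$. Evaluating that functional at $(\xi^i,W^i,W^0)$ gives its $i$-th \emph{copy}. The copies are i.i.d.\ given $W^0$.

\subsection{Calculus on the space of measures}
We denote the Lions derivative by $D_m$. For a Euclidean space $E$, we call $U:E\times\cP_2\to\R$ \emph{$K$-regular} if it is $C^1$, $|D_\theta U(0,\delta_0)|+|D_mU(0,\delta_0,0)|\le K$, and
\[
|D_\theta U(\theta,m)-D_\theta U(\theta',m')|+|D_mU(\theta,m,v)-D_mU(\theta',m',v')|\le K\big(|\theta-\theta'|+|v-v'|+\cW_2(m,m')\big).
\]
We use two standard facts about a $C^1$ function $\Phi:\cP_2\to\R$. If $|D_m\Phi|\le K$, then $\Phi$ is $K$-Lipschitz for $\cW_1$. If $D_m\Phi$ is Lipschitz in $(m,v)$, then $\Phi$ has a linear derivative $\Phi'$, that is,
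\begin{equation}\label{linear}
\Phi(m')-\Phi(m)=\int_0^1\!\!\int\Phi'\big(m+s(m'-m),v\big)(m'-m)(dv)\,ds,\qquad D_v\Phi'=D_m\Phi;
\end{equation}
see \cite[Vol.~I, Propositions 5.48 and 5.51]{CD}.

\subsection{The stochastic differential games}
Let $\bV=\R^n\times\R^{n\times d}\times\R^{n\times d}$ and $B=(b,\sigma,\sigma^0):\R^n\times\R^k\times\cP_2\to\bV$. For $\beta\in\bV$ we abbreviate $\beta\,d\bW^i_t=\beta_1dt+\beta_2dW^i_t+\beta_3dW^0_t$. With $p=(y,z,z^0)\in\bV$ and $\theta=(x,p)$, set
\[
h(x,a,p,m)=L(x,a,m)+p\cdot B(x,a,m),\qquad H(\theta,m)=\inf_{a\in\R^k}h(x,a,p,m).
\]

\subsubsection{The $N$-player game}
Fix $\Gamma\ge0$. A \emph{$\Gamma$-Lipschitz profile} is a tuple $\bm\phi$ of progressive maps $\phi^j:[0,T]\times\Omega\times C([0,T];(\R^n)^N)\to\R^k$ such that $\phi^j(0)\in\cA_N$ and
\begin{equation}\label{Gamma}
\sum_{j=1}^N|\phi^j_t(\bx)-\phi^j_t(\bx')|^2\le\Gamma^2\sum_{j=1}^N\sup_{s\le t}|x^j_s-x'^j_s|^2 .
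\end{equation}
It determines states $\bX^N$ and controls $\alpha^{N,j}=\phi^j(\bX^N)$ through \eqref{state}, and costs through \eqref{cost}. It is an \emph{$\eps$-Nash equilibrium} if
\[
J^{N,i}(\bm\phi)\le J^{N,i}(\bm\phi^{-i},\beta)+\eps\qquad\text{for all }i\le N,\ \beta\in\cA_N .
\]
On the right, player $i$ uses $\beta$ and the others keep their feedback maps. The case $\Gamma=\eps=0$ is that of open-loop Nash equilibria, considered in \cite{JT}.

\subsubsection{The mean field game}
Given an $\bF^N$-adapted flow $\mu$, an index $i\le N$ and $\alpha\in\cA_N$, the \emph{state of $\alpha$ in the environment $\mu$} and its cost are defined by
\[
dX_t=B(X_t,\alpha_t,\mu_t)d\bW^i_t,\quad X_0=\xi^i,\qquad J^i_\mu(\alpha)=\E\bigg[\int_0^TL(X_t,\alpha_t,\mu_t)dt+G(X_T,\mu_T)\bigg].
\]
A \emph{mean field equilibrium} (MFE) is a flow $m$ together with a minimizer $\alpha$ of $J^1_m$ over $\cA_1$ whose state satisfies $m_t=\cL^0(X_t)$. The associated McKean--Vlasov system, for $\Theta=(X,P)$ and $P=(Y,Z,Z^0)$, is
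\begin{equation}\label{mkv}
\begin{cases}
dX_t=D_pH(\Theta_t,m_t)d\bW^1_t,\qquad dY_t=-D_xH(\Theta_t,m_t)dt+Z_tdW^1_t+Z^0_tdW^0_t,\\
X_0=\xi^1,\qquad Y_T=D_xG(X_T,m_T),\qquad m_t=\cL^0(X_t).
\end{cases}
\end{equation}
Solutions are always sought with $X,Y\in\bS$ and martingale integrands in $\bH$.

\subsection{Main results}

\begin{assumption}[Basic regularity]\label{ass:reg}
The map $B$ is $C^1$, with $B(0,0,\delta_0)$ and all first derivatives bounded by $K$. The functions $L,H,G$ are $K$-regular. The infimum defining $H(\theta,m)$ is attained at a unique point $\wh\alpha(\theta,m)$.
\end{assumption}

The map $\wh\alpha$ has a closed graph, so it is Borel.

\begin{assumption}[Displacement monotonicity]\label{ass:mono}
Let $A=(D_xH,-D_pH)$. For all square-integrable random variables $\Theta=(X,P)$ and $\Theta'=(X',P')$,
\begin{align*}
\E\big[\big(A(\Theta,\cL(X))-A(\Theta',\cL(X'))\big)\cdot(\Theta-\Theta')\big]&\ge0,\\
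\E\big[\big(D_xG(X,\cL(X))-D_xG(X',\cL(X'))\big)\cdot(X-X')\big]&\ge0.
\end{align*}
\end{assumption}

Together these are Assumptions 2.17 and 2.19 of \cite{JT}, with the positive constants $C_H$ and $C_G$ replaced by zero. The next condition is needed only for the rate $1/N$.

\begin{assumption}[Second-order condition]\label{ass:second}
For $U\in\{H,G\}$, all $v$, and all $\theta,\theta'$ with $|\theta-\theta'|\le1$, the map $m\mapsto D_mU(\theta,m,v)-D_mU(\theta',m,v)$ is $K$-Lipschitz for $\cW_1$.
\end{assumption}

After enlarging $K$, this holds if $D_{mm}U$ is bounded. By integrating from $\theta'$ to $\theta$, it also holds if $D_{mm}D_\theta U$ is bounded, and hence under \cite[Assumption 2.20]{JT}.

Unless indicated otherwise, constants depend only on $K,T,n,d,k,\Gamma$ and $M_2(m_0)$. Our first result concerns the limit.

\begin{theorem}\label{thm:mfe}
Let Assumptions \ref{ass:reg} and \ref{ass:mono} hold. Then \eqref{mkv} has a unique solution. Put $\alpha_t=\wh\alpha(\Theta_t,m_t)$.
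\begin{enumerate}[(i)]
\item There is no MFE other than $(m,\alpha)$. This pair is an MFE whenever $\alpha\in\cA_1$, in particular if $\wh\alpha$ has linear growth.
\item We have $|Y_t|+|Z_t|+|Z^0_t|\le C\big(1+|X_t|+M_2(m_t)^{1/2}\big)$, $dt\otimes d\bP$-a.e. For every $q\ge2$,
\[
\sup_{t\le T}\E\big[M_2(m_t)^q\big]\le C_q,\qquad \E\Big[\sup_{t\le T}|X_t|^q\Big]\le C_q\big(1+M_q(m_0)\big).
\]
\end{enumerate}
\end{theorem}

From now on $\Theta^i=(X^i,P^i)$ and $\alpha^i$ are the copies of $\Theta$ and $\alpha$. With $\gamma_n$ as in \eqref{gamma} and $N\ge2$, define
\[
r_N=N^{-\gamma_n}\ \ (n\ne2,8),\qquad r_N=N^{-1}(\log N)^2\ \ (n=2),\qquad r_N=N^{-3/4}\log N\ \ (n=8).
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:reg} and \ref{ass:mono} hold. There are $N_0$ and $C$ such that, for $N\ge N_0$ and $\eps\ge0$, every $\Gamma$-Lipschitz $\eps$-Nash equilibrium satisfies, for each $i\le N$,
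\begin{equation}\label{main}
\|X^{N,i}-X^i\|_\bS^2+\big\|B(X^{N,i},\alpha^{N,i},m^N_{\bX^N})-B(X^i,\alpha^i,m)\big\|_\bH^2\le C(\eps+\rho_N),
\end{equation}
where one may take
\begin{enumerate}[(a)]
\item $\rho_N=1/N$ if Assumption \ref{ass:second} holds;
\item $\rho_N=N^{-1/2}$ in all cases;
\item $\rho_N=r_N$ if $M_q(m_0)<\infty$ for some $q>8/3$, with $C$ depending also on $q$ and $M_q(m_0)$.
\end{enumerate}
\end{theorem}

If $B$ does not depend on $m$ and $|B(x,a)-B(x,a')|\ge c|a-a'|$, then \eqref{main} already bounds $\alpha^{N,i}-\alpha^i$. In general we have the following. Its growth condition is not assumed in \cite{JT}; it is what allows a small loss in cost to control the distance to the optimal action.

\begin{corollary}\label{cor:controls}
In Theorem \ref{thm:main}, suppose also that $h(x,a,p,m)-H(\theta,m)\ge c|a-\wh\alpha(\theta,m)|^2$ for some $c>0$, that $\wh\alpha$ is Lipschitz, and that $D_m\wh\alpha$ is bounded and Lipschitz in $(m,v)$ for $\cW_1$, uniformly in $\theta$. Then $\|\alpha^{N,i}-\alpha^i\|_\bH^2\le C(\eps+\rho_N)$, with $C$ depending also on these bounds.
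\end{corollary}

Both terms of $\eps+1/N$ are attained in linear-quadratic games (Remark \ref{rem:LQ}). The exponent in (c) is optimal as well.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $T>0$, and let $\omega(N)\to\infty$ be any positive sequence. There are data satisfying Assumptions \ref{ass:reg} and \ref{ass:mono}, with strict monotonicity as in \cite{JT} and compactly supported $m_0$, for which the MFE exists and there are open-loop Nash equilibria with
\[
\E\big[|X^{N,1}_T-X^1_T|^2\big]\ge\frac{N^{-\gamma_n}}{\omega(N)}\qquad\text{for infinitely many }N.
\]
\end{theorem}

Since $\gamma_n\to1/2$, the exponent in (b) is the best one valid in all dimensions. We do not know whether the logarithms for $n\in\{2,8\}$ are needed.

\section{Proofs of the main results}\label{sec:proofs}

Assumptions \ref{ass:reg} and \ref{ass:mono} are in force until Subsection \ref{sec:sharp}.

\subsection{The Hamiltonian systems}
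For an $\bF^N$-adapted flow $\mu$ and $i\le N$, the \emph{frozen system} is
\begin{equation}\label{frozen}
\begin{cases}
d\wh X^i_t=D_pH(\wh\Theta^i_t,\mu_t)d\bW^i_t,\qquad d\wh Y^i_t=-D_xH(\wh\Theta^i_t,\mu_t)dt+\sum_{j=0}^N\wh Z^{i,j}_tdW^j_t,\\
\wh X^i_0=\xi^i,\qquad\wh Y^i_T=D_xG(\wh X^i_T,\mu_T),
\end{cases}
\end{equation}
where $\wh\Theta^i=(\wh X^i,\wh P^i)$ and $\wh P^i=(\wh Y^i,\wh Z^{i,i},\wh Z^{i,0})$. The \emph{particle system} consists of these $N$ equations coupled by $\mu_t=m^N_{\wh\bX_t}$. The copy $\Theta^i$ solves \eqref{frozen} with $\mu=m$ and $Z^{i,j}=0$ for $j\notin\{0,i\}$. We write
\[
\nn{\wh\Theta^i}^2=\|\wh X^i\|_\bS^2+\|\wh Y^i\|_\bS^2+\sum_j\|\wh Z^{i,j}\|_\bH^2 .
\]

\begin{lemma}\label{lem:mono}
For $\bm\theta=(\bx,\mathbf p)\in(\R^n\times\bV)^N$, let $\bA(\bm\theta)=(A(\theta^j,m^N_\bx))_{j\le N}$, and let $\bA_p$ be its $\mathbf p$-component. In the unnormalized Euclidean norm,
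\begin{equation}\label{domination}
|\Delta\bA|\le2K|\Delta\bm\theta|,\qquad\cD:=\Delta\bA\cdot\Delta\bm\theta\ge0,\qquad|\Delta\bA_p|^2\le4K\cD+8K^2|\Delta\bx|^2 .
\end{equation}
The same inequalities hold in $L^2$ for $\Theta\mapsto A(\Theta,\cL(X))$, and pointwise for $A(\cdot,m)$ with $m$ fixed. In all three settings $D_xG$ is monotone and $2K$-Lipschitz. In particular $H$ is convex in $x$ and $G$ is convex in $x$.
\end{lemma}

\begin{proof}
The first inequality follows from regularity. The second is Assumption \ref{ass:mono} for random variables on $N$ equally likely points.

For the third, note that $\bA_p$ is the gradient in $\mathbf p$ of $-\sum_jH(\theta^j,m^N_\bx)$. Mollification preserves this gradient structure and the first two inequalities, so we may assume $\bA$ smooth. Then $\Delta\bA=J\Delta\bm\theta$, with $J$ the average of the Jacobian along a segment. The symmetric part $S$ of $J$ satisfies $0\le S\le2K$, so $|S\Delta\bm\theta|^2\le2K\cD$. The matrix $J-S$ has operator norm at most $2K$, and its $(\mathbf p,\mathbf p)$ block vanishes. Hence $|\Delta\bA_p|\le(2K\cD)^{1/2}+2K|\Delta\bx|$.

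For the $L^2$ version, apply \eqref{domination} to an i.i.d.\ sample of $(\Theta,\Theta')$, divide by $N$, and use the law of large numbers. For the pointwise version, vary only $\theta^1$ and let $N\to\infty$ with $m^N_\bx\to m$. The assertions on $G$ follow in the same way.
\end{proof}

Thus Proposition \ref{prop:fbsde} applies to the frozen system, to the particle system and, after conditioning on $W^0$, to \eqref{mkv}. All three are uniquely solvable and stable under additive perturbations, with constants independent of $N$. Comparison with the zero process gives
\begin{equation}\label{apriori}
\nn{\wh\Theta^i}\le C(1+\|\mu\|),\qquad\nn{\Theta^i}\le C .
\end{equation}
Let $\ov m^N_t=\frac1N\sum_j\delta_{X^j_t}$, and define the \emph{sampling error}
\[
\cE_N=\E\bigg[\int_0^T|D_\theta H(\Theta^1_t,\ov m^N_t)-D_\theta H(\Theta^1_t,m_t)|^2dt+|D_xG(X^1_T,\ov m^N_T)-D_xG(X^1_T,m_T)|^2\bigg].
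\]
By \eqref{apriori}, $\cE_N\le C$.

\begin{lemma}\label{lem:compare}
Let $\wh\Theta^1,\dots,\wh\Theta^N$ solve \eqref{frozen} for a common flow $\mu$, and suppose that $\E[\sup_t\cW_2^2(\mu_t,m^N_{\wh\bX_t})]\le\delta^2$. Then $\max_i\nn{\wh\Theta^i-\Theta^i}^2\le C(\delta^2+\cE_N)$.
\end{lemma}

\begin{proof}
The tuples $(\wh\Theta^j)_j$ and $(\Theta^j)_j$ solve the particle system with perturbations of squared norm at most $CN\delta^2$ and $N\cE_N$, respectively. Stability gives $\frac1N\sum_j\nn{\wh\Theta^j-\Theta^j}^2\le C(\delta^2+\cE_N)$, and so $\E[\sup_t\cW_2^2(\mu_t,\ov m^N_t)]\le C(\delta^2+\cE_N)$. Therefore $\Theta^i$ solves \eqref{frozen} with a perturbation of squared norm at most $C(\delta^2+\cE_N)$. Stability of \eqref{frozen} concludes the proof.
\end{proof}

\subsection{Technical lemmas}

\subsubsection{The control problem in a frozen environment}
Fix $\mu$ and $i$, and drop the index $i$. Let $\wh\Theta$ solve \eqref{frozen}, and set
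\[
\wh a_t=\wh\alpha(\wh\Theta_t,\mu_t),\qquad\wh B_t=D_pH(\wh\Theta_t,\mu_t),\qquad\wh L_t=H(\wh\Theta_t,\mu_t)-\wh P_t\cdot\wh B_t,
\]
and $V_\mu=\E[\int_0^T\wh L_tdt+G(\wh X_T,\mu_T)]$. Since $\wh a$ need not be square integrable, we use the controls $\beta^R=\wh a\,\mathbf 1_{\{|\wh a|\le R\}}$.

\begin{lemma}\label{lem:arrow}
\begin{enumerate}[(i)]
\item Let $\alpha\in\cA_N$ have state $X$ in the environment $\mu$, and put $g_t=h(X_t,\alpha_t,\wh P_t,\mu_t)-H(X_t,\wh P_t,\mu_t)\ge0$. Then
\[
\|X-\wh X\|_\bS^2+\|B(X,\alpha,\mu)-\wh B\|_\bH^2\le C\,\E\int_0^Tg_tdt\le C\big(J_\mu(\alpha)-V_\mu\big).
\]
\item There are numbers $o_R\ge0$, depending on $\mu$ and tending to $0$ as $R\to\infty$, with the following property. Let $\mu'$ be any flow, $X'$ the state of $\beta^R$ in the environment $\mu'$, and $w=\E[\sup_t\cW_2^2(\mu_t,\mu'_t)]^{1/2}+o_R$. Then
\[
\|X'-\wh X\|_\bS\le Cw,\qquad J_{\mu'}(\beta^R)\le V_\mu+C(1+\|\mu\|+w)w .
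\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $p\mapsto h-H$ is nonnegative and has the $K$-Lipschitz gradient $B-D_pH$. Therefore
\begin{equation}\label{gap}
|B(x,a,m)-D_pH(\theta,m)|^2\le2K\big(h(x,a,p,m)-H(\theta,m)\big).
\end{equation}
It follows that $|B(X_t,\alpha_t,\mu_t)-\wh B_t|\le(2Kg_t)^{1/2}+K|X_t-\wh X_t|$. The inequalities of Doob and Gronwall give the first bound.

Put $\Delta X=X-\wh X$. By convexity, $G(X_T,\mu_T)-G(\wh X_T,\mu_T)\ge\wh Y_T\cdot\Delta X_T$. It\^o's formula for $\wh Y\cdot\Delta X$ then gives
\[
J_\mu(\alpha)-V_\mu\ge\E\int_0^T\Big(h(X_t,\alpha_t,\wh P_t,\mu_t)-H(\wh\Theta_t,\mu_t)-D_xH(\wh\Theta_t,\mu_t)\cdot\Delta X_t\Big)dt .
\]
The integrand is at least $g_t$, because $H$ is convex in $x$.

(ii) By \eqref{gap}, $\wh B=B(\wh X,\wh a,\mu)$, and hence $\wh L=L(\wh X,\wh a,\mu)$. Dominated convergence shows that
\[
o_R:=\|B(\wh X,\beta^R,\mu)-\wh B\|_\bH+\E\int_0^T|L(\wh X_t,\beta^R_t,\mu_t)-\wh L_t|dt\longrightarrow0 .
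\]
The bound on $X'-\wh X$ is now the usual stability estimate for Lipschitz SDEs.

For the cost, lift the measure variable to $L^2$ and set $\Lambda_t=1+|\wh\Theta_t|+M_2(\mu_t)^{1/2}$. The function $(x,m)\mapsto h(x,\wh a_t,\wh P_t,m)-H(x,\wh P_t,m)$ is minimal at $(\wh X_t,\mu_t)$, so its gradient vanishes there. Since $H$ is regular and $B$ has bounded derivatives, the gradient of $L(\cdot,\wh a_t,\cdot)$ at this point has norm at most $C\Lambda_t$. The same holds for $L(\cdot,0,\cdot)$ by regularity. These gradients are Lipschitz uniformly in the control, so with $d_t=|X'_t-\wh X_t|+\cW_2(\mu_t,\mu'_t)$,
\[
|L(X'_t,\beta^R_t,\mu'_t)-L(\wh X_t,\beta^R_t,\mu_t)|\le C(\Lambda_t+d_t)d_t .
\]
The analogous bound holds for $G$, with $1+|\wh X_T|+M_2(\mu_T)^{1/2}$ in place of $\Lambda_T$. We conclude by the Cauchy--Schwarz inequality and \eqref{apriori}.
\end{proof}

\subsubsection{The sampling error of a gradient}

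\begin{lemma}\label{lem:sampling}
Let $U:E\times\cP_2\to\R$ be $K$-regular. Let $(\vartheta^i,\chi^i)_{i\le N}$ be i.i.d.\ in $E\times\R^n$ with $\chi^i\sim m$, let $m^N=\frac1N\sum_i\delta_{\chi^i}$, and put
\[
e_N=\E\big[|D_\theta U(\vartheta^1,m^N)-D_\theta U(\vartheta^1,m)|^2\big].
\]
The following hold, with constants depending only on $K$, $n$, $\dim E$ and $q$.
\begin{enumerate}[(a)]
\item If $U$ satisfies the condition in Assumption \ref{ass:second}, then $e_N\le C(1+M_2(m))^2/N$. If $D_mU$ itself is $K$-Lipschitz in $m$ for $\cW_1$, then $e_N\le CM_2(m)/N$.
\item In all cases, $e_N\le CM_2(m)N^{-1/2}$.
\item For $q>8/3$, $e_N\le C(1+M_q(m))r_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1 - Reduction to a difference quotient.}
Fix $\theta\in E$, a unit vector $e$ and $\tau>0$. Set
\[
g(\cdot)=e\cdot D_\theta U(\theta,\cdot),\qquad\Phi(\cdot)=\frac{U(\theta+\tau e,\cdot)-U(\theta,\cdot)}{\tau}.
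\]
Regularity of $U$ gives
\begin{equation}\label{Phi}
|\Phi-g|\le\frac{K\tau}2,\qquad|D_m\Phi|\le K,\qquad|D_m\Phi(\mu,v)-D_m\Phi(\mu',v)|\le\frac{2K}\tau\cW_2(\mu,\mu').
\end{equation}
Letting $\tau\to0$ shows that $g$, and hence $D_\theta U(\theta,\cdot)$, is $K$-Lipschitz for $\cW_1$.

Let $\chi'\sim m$ be independent of the sample, and let $\wt m^N$ be $m^N$ with $\chi^1$ replaced by $\chi'$. This replacement changes $D_\theta U(\theta,m^N)$ by at most $K|\chi^1-\chi'|/N$, for every $\theta$. By the Efron--Stein inequality \cite{ES}, $\operatorname{Var}g(m^N)\le K^2M_2(m)/N$. Since $\wt m^N$ is independent of $\vartheta^1$, we obtain
\begin{equation}\label{reduction}
e_N\le\frac{CM_2(m)}N+C\sup_{\theta,e}\mathsf b^2,\qquad\mathsf b:=|\E g(m^N)-g(m)|\le K\tau+|\E\Phi(m^N)-\Phi(m)| .
\end{equation}

\smallskip\noindent\emph{Step 2 - Resampling one point.}
Suppose that $D_m\Phi$ is $\Lambda$-Lipschitz in the measure for $\cW_r$, where $r\in\{1,2\}$. Put $\mu_s=m+s(m^N-m)$, define $\wt\mu_s$ likewise from $\wt m^N$, and let $f_s=\Phi'(\mu_s,\cdot)-\Phi'(\wt\mu_s,\cdot)$. By \eqref{linear}, and then by exchanging $\chi^1$ and $\chi'$,
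\[
\E\Phi(m^N)-\Phi(m)=\int_0^1\E\big[\Phi'(\mu_s,\chi^1)-\Phi'(\mu_s,\chi')\big]ds=\frac12\int_0^1\E\big[f_s(\chi^1)-f_s(\chi')\big]ds .
\]
The Lipschitz constant of $f_s$ is at most $\Lambda N^{-1/r}|\chi^1-\chi'|$. Hence
\begin{equation}\label{swap}
|\E\Phi(m^N)-\Phi(m)|\le\Lambda M_2(m)N^{-1/r}.
\end{equation}
For the first claim in (a), take $r=1$, $\tau=N^{-1/2}$ and $\Lambda=K/\tau$. For the second claim in (a) and for (b), take $\Lambda=2K/\tau$ with $r=1$ and $r=2$ respectively, and optimize over $\tau>0$ in \eqref{reduction}.

\smallskip\noindent\emph{Step 3 - Revealing the sample cell by cell.}
We turn to (c), and write $R^2=1+M_q(m)$. Let $O_0=[-1,1)^n$ and $O_j=[-2^j,2^j)^n\setminus[-2^{j-1},2^{j-1})^n$ for $j\ge1$. Then $p_j:=m(O_j)\le CR^22^{-jq}$. Since $q>8/3$,
\begin{equation}\label{tails}
\sum_j2^jp_j^{1/2}\le CR,\qquad\sum_j4^jp_j\le\sum_j4^jp_j^{3/4}\le CR^2 .
\end{equation}
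Let $\cQ_{j,l}$ be the partition of $O_j$ induced by cutting $[-2^j,2^j)^n$ into $2^{ln}$ equal cubes. Its cells $Q$ have diameter $d_Q\le C2^{j-l}$. We discard the $m$-null cells.

For a partition $\pi$ into cells, put $m^\pi=\sum_{Q\in\pi}m^N(Q)\,m(\cdot|Q)$. Start from $\pi_0=\{O_j\}_j$ and split one cell at a time into its children, in order of increasing $j+l$. Along this sequence of partitions, $\E\cW_1(m^\pi,m^N)\to0$ by dominated convergence. Initially,
\[
\E\cW_1(m^{\pi_0},m)\le C\sum_j2^j\E|m^N(O_j)-p_j|\le CRN^{-1/2}.
\]
Splitting $Q\in\pi$ adds to $m^\pi$ the signed measure
\[
\nu_Q=\sum_{Q'\text{ child of }Q}\big(m^N(Q')-m^N(Q)m(Q'|Q)\big)\,m(\cdot|Q').
\]
It is carried by $Q$ and has total mass zero. Condition on the cells of $\pi$ in which the sample points lie. Then $m^\pi$ is known, and the counts in the children of $Q$ are multinomial, so the coefficients of $\nu_Q$ have conditional mean zero. The total variation $v_Q$ of $\nu_Q$ satisfies $\E v_Q\le2m(Q)$ and $\E v_Q^2\le2^nm(Q)/N$. By H\"older's inequality,
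\begin{equation}\label{vQ}
\E v_Q\le C\Big(\frac{m(Q)}N\Big)^{1/2},\qquad\E v_Q^{3/2}\le C\min\Big\{\Big(\frac{m(Q)}N\Big)^{3/4},\frac{m(Q)}{N^{1/2}}\Big\}.
\end{equation}
The term $\int\Phi'(m^\pi,\cdot)d\nu_Q$ has mean zero, so \eqref{linear} gives
\[
\E\big[\Phi(m^\pi+\nu_Q)-\Phi(m^\pi)\big]=\E\int_0^1\!\!\int\big(\Phi'(m^\pi+s\nu_Q,v)-\Phi'(m^\pi,v)\big)\nu_Q(dv)\,ds .
\]
We have $\cW_2(m^\pi+s\nu_Q,m^\pi)\le d_Qv_Q^{1/2}$. By \eqref{Phi}, the integrand is therefore Lipschitz in $v$ with constant $2K\min\{1,d_Qv_Q^{1/2}/\tau\}$. Thus
\begin{equation}\label{onecell}
\big|\E\big[\Phi(m^\pi+\nu_Q)-\Phi(m^\pi)\big]\big|\le C\min\big\{d_Q\E v_Q,\ \tau^{-1}d_Q^2\E v_Q^{3/2}\big\}.
\end{equation}

\smallskip\noindent\emph{Step 4 - Summing over the scales.}
For $0<a\le1$, concavity gives $\sum_{Q\in\cQ_{j,l}}m(Q)^a\le2^{ln(1-a)}p_j^a$. Fix $l_0\ge0$. Use the first bound in \eqref{onecell} when $l<l_0$, and the second when $l\ge l_0$. Summing with \eqref{tails} and \eqref{vQ}, we find
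\[
\mathsf b\le C\big(\tau+RS_1+\tau^{-1}R^2S_2\big),
\]
where
\[
S_1=N^{-1/2}\sum_{l\le l_0}2^{l(n/2-1)},\qquad S_2=\sum_{l\ge l_0}4^{-l}\min\big\{2^{ln/4}N^{-3/4},N^{-1/2}\big\}.
\]
The choice $\tau=RS_2^{1/2}$ gives $\mathsf b^2\le CR^2(S_1^2+S_2)$. Take $l_0$ with $2^{l_0n}\le N^{1/3}<2^{(l_0+1)n}$. Summing the geometric series,
\[
S_1^2\le C\begin{cases}N^{-1},&n=1,\\N^{-1}(\log N)^2,&n=2,\\N^{-\frac23-\frac2{3n}},&n\ge3,\end{cases}
\qquad
S_2\le C\begin{cases}N^{-\frac23-\frac2{3n}},&n\le7,\\N^{-3/4}\log N,&n=8,\\N^{-\frac12-\frac2n},&n\ge9.\end{cases}
\]
In each dimension $S_1^2+S_2\le Cr_N$. With \eqref{reduction}, this proves (c).
\end{proof}

Applying part (b) conditionally on $W^0$, and using \eqref{apriori}, we get
\begin{equation}\label{Ehalf}
\cE_N\le CN^{-1/2}.
\end{equation}

\subsubsection{Quadratic inequalities for martingale integrands}

\begin{lemma}\label{lem:quadratic}
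Let $V\in\bS$ satisfy $dV_t=a_tdt+\sum_l\gamma^l_td\ov W^l_t$, where $\ov W$ is a Brownian motion with scalar components $\ov W^l$ and $a,\gamma\in\bH$. Let $\mathfrak q$ be a quadratic form. Suppose that for each $t$ there is a deterministic Borel set $S_t$ such that $V_t\in S_t$ a.s.\ and $\mathfrak q(v-v')\ge0$ for all $v,v'\in S_t$. Then $\sum_l\mathfrak q(\gamma^l_t)\ge0$, $dt\otimes d\bP$-a.e.
\end{lemma}

\begin{proof}
Write $\E_t$ for conditional expectation at time $t$. Integrating $\mathfrak q(v-v')$ twice against the conditional law of $V_{t+s}$ gives $\E_t[\mathfrak q(V_{t+s}-\E_tV_{t+s})]\ge0$. By Lebesgue's differentiation theorem for $L^2(\Omega)$-valued functions, for a.e.\ $t$,
\[
V_{t+s}-\E_tV_{t+s}=\sum_l\gamma^l_t(\ov W^l_{t+s}-\ov W^l_t)+o(\sqrt s)\quad\text{in }L^2 .
\]
Divide the inequality by $s$ and let $s\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mfe}}
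We have already seen that \eqref{mkv} is uniquely solvable. Lemma \ref{lem:arrow}, with $\mu'=\mu$, shows that $\inf J_\mu=V_\mu$, and that any minimizer has state $\wh X$ and equals $\wh a$. So the frozen solution attached to an MFE solves \eqref{mkv}. Conversely, if $\wh a$ is admissible, then its state is $\wh X$ and its cost is $V_\mu$. This proves (i).

For (ii) we work with the solution $(\wt\Theta^j)_{j\le N}$ of the particle system. Bounding $Z$ through a Lipschitz decoupling field is a classical idea when the volatility does not depend on $Z$; see for instance \cite{RSZ}. Here we also need the field to be monotone.

\smallskip\noindent\emph{Step 1 - The decoupling field.}
Start the particle system at time $t$ from a deterministic $\bx$. It can be solved in the filtration of the Brownian increments after $t$, so the initial value $u_t(\bx)$ of its backward component is deterministic. Proposition \ref{prop:fbsde} gives
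\begin{equation}\label{u1}
|u_t(\bx)|_N\le C(1+|\bx|_N),\qquad|\Delta u_t|_N\le C|\Delta\bx|_N,\qquad\Delta u_t\cdot\Delta\bx\ge0 .
\end{equation}
It also shows that the empirical flows $\mu,\mu'$ issued from $\bx,\bx'$ satisfy $\|\mu\|\le C(1+|\bx|_N)$ and $\E[\sup_s\cW_2^2(\mu_s,\mu'_s)]\le C|\Delta\bx|_N^2$. The $i$-th particle issued from $\bx'$ thus solves the system frozen at $\mu$, with a perturbation of norm at most $C|\Delta\bx|_N$. Applying Proposition \ref{prop:fbsde} to that system yields
\begin{equation}\label{u2}
\begin{gathered}
|u^i_t(\bx)|\le C(1+|x^i|+|\bx|_N),\qquad|\Delta u^i_t|\le C(|\Delta x^i|+|\Delta\bx|_N),\\
\Delta u^i_t\cdot\Delta x^i\ge-C|\Delta\bx|_N(|\Delta x^i|+|\Delta\bx|_N)\ge-\tfrac1{4K}|\Delta x^i|^2-C'|\Delta\bx|_N^2 .
\end{gathered}
\end{equation}
Finally, $\wt\bY_t=u_t(\wt\bX_t)$ a.s. Indeed, this relation holds by pasting for solutions started from finitely valued $\cF^N_t$-measurable data, and it extends to all square-integrable data by stability.

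\smallskip\noindent\emph{Step 2 - Bounding the martingale integrands.}
Omit the time variable. Put $\zeta^j=(\wt Z^{j,j},\wt Z^{j,0})$ and $\Sigma^j=(D_zH,D_{z^0}H)(\wt\Theta^j,m^N_{\wt\bX})$. Apply Lemma \ref{lem:quadratic} to $(\wt\bX,\wt\bY)$, with $S_t$ the graph of $u_t$. The four inequalities for increments in \eqref{u1} and \eqref{u2} give, a.e.,
\begin{align}
|\bm\zeta|_N&\le C|\bm\Sigma|_N,&\bm\zeta\cdot\bm\Sigma&\ge0,\label{z1}\\
|\zeta^i|&\le C(|\Sigma^i|+|\bm\Sigma|_N),&\zeta^i\cdot\Sigma^i&\ge-\tfrac1{4K}|\Sigma^i|^2-C|\bm\Sigma|_N^2 .\label{z2}
\end{align}
Let $\Sigma^j_0$ be defined as $\Sigma^j$, with $\zeta^j$ replaced by $0$. By \eqref{u2}, $|\Sigma^j_0|\le C(1+|\wt X^j|+|\wt\bX|_N)$. As a function of $(z,z^0)$, $H$ is concave with a $K$-Lipschitz gradient, so
\begin{equation}\label{coco}
\tfrac12|\Sigma^j|^2-|\Sigma^j_0|^2\le|\Sigma^j-\Sigma^j_0|^2\le K(\Sigma^j_0-\Sigma^j)\cdot\zeta^j .
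\end{equation}
Averaging over $j$ and using \eqref{z1} gives $|\bm\Sigma|_N\le C|\bm\Sigma_0|_N$. Taking $j=i$ in \eqref{coco} and using \eqref{z2} gives $|\Sigma^i|\le C(|\Sigma^i_0|+|\bm\Sigma|_N)$. Altogether,
\begin{equation}\label{growthN}
|\wt P^i_t|\le C\big(1+|\wt X^i_t|+|\wt\bX_t|_N\big)\qquad dt\otimes d\bP\text{-a.e.}
\end{equation}

\smallskip\noindent\emph{Step 3 - Passing to the limit.}
By Lemma \ref{lem:compare} with $\delta=0$ and by \eqref{Ehalf}, $\max_i\nn{\wt\Theta^i-\Theta^i}\to0$ as $N\to\infty$. The conditional law of large numbers then gives $|\wt\bX_t|_N^2\to M_2(m_t)$ in probability, for each $t$. Thus \eqref{growthN} yields the claimed bound on $(Y,Z,Z^0)$.

By \eqref{growthN}, the drift and diffusion of $\wt\bX$ have normalized norm at most $C(1+|\wt\bX_t|_N)$. The Burkholder--Davis--Gundy constants do not depend on the dimension, so localization and Gronwall's lemma give
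\[
\E\big[|\wt\bX_t|_N^{2q}\,\big|\,\cF^N_0\big]\le C_q\big(1+|\bm\xi|_N^{2q}\big).
\]
Integrate over the event $\{|\bm\xi|_N^2\le M_2(m_0)+1\}$, whose probability tends to one. Fatou's lemma gives $\E[M_2(m_t)^q]\le C_q$. The coefficients of $X$ are bounded by $C(1+|X_t|+M_2(m_t)^{1/2})$, so the same inequalities now give the bound on $\E[\sup_t|X_t|^q]$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We first bound the distance to the limit by the sampling error.

\begin{proposition}\label{prop:key}
There are $N_0$ and $C$ such that, for $N\ge N_0$ and every $\Gamma$-Lipschitz $\eps$-Nash equilibrium, the left side of \eqref{main} is at most $C(\eps+N^{-1}+\cE_N)$.
\end{proposition}

\begin{proof}
\emph{Step 1 - Freezing the empirical flow.}
Let $\mu_t=m^N_{\bX^N_t}$, and let $\wh\Theta^i$ solve \eqref{frozen}. The state of $\alpha^{N,i}$ in the environment $\mu$ is $X^{N,i}$, and $J^i_\mu(\alpha^{N,i})=J^{N,i}(\bm\phi)$. By Lemma \ref{lem:arrow}(i) we may define $\delta_i\ge0$ by $\delta_i^2=J^{N,i}(\bm\phi)-V^i_\mu$, and
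\begin{equation}\label{close}
\|X^{N,i}-\wh X^i\|_\bS+\|B(X^{N,i},\alpha^{N,i},\mu)-\wh B^i\|_\bH\le C\delta_i .
\end{equation}

\smallskip\noindent\emph{Step 2 - Testing the equilibrium property.}
Let player $i$ deviate to the control $\beta^R$ of Lemma \ref{lem:arrow}. Denote the resulting states by $\bX'$ and their empirical flow by $\mu'$. Put $D(t)=\sum_j\E[\sup_{s\le t}|X'^j_s-X^{N,j}_s|^2]$. The other players keep their feedback maps. Hence \eqref{Gamma} and the Lipschitz continuity of $B$ give
\[
D(t)\le\|X'^i-X^{N,i}\|_\bS^2+C\int_0^tD(s)ds .
\]
Let $w$ be as in Lemma \ref{lem:arrow}(ii). That lemma, \eqref{close} and Gronwall's inequality imply
\[
w\le\big(D(T)/N\big)^{1/2}+o_R\le CN^{-1/2}(w+\delta_i)+o_R .
\]
For $N\ge N_0$, therefore, $w\le CN^{-1/2}\delta_i+2o_R$. The equilibrium property says that $V^i_\mu+\delta_i^2\le J^i_{\mu'}(\beta^R)+\eps$. Using Lemma \ref{lem:arrow}(ii) and letting $R\to\infty$, we obtain
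\[
\delta_i^2\le\eps+C\big(1+\|\mu\|+N^{-1/2}\delta_i\big)N^{-1/2}\delta_i .
\]
After enlarging $N_0$, Young's inequality shows that $\delta=\max_i\delta_i$ satisfies
\begin{equation}\label{delta}
\delta^2\le2\eps+C(1+\|\mu\|^2)/N .
\end{equation}

\smallskip\noindent\emph{Step 3 - Comparing with the copies.}
By \eqref{close}, $\E[\sup_t\cW_2^2(\mu_t,m^N_{\wh\bX_t})]\le C\delta^2$. Lemma \ref{lem:compare} and \eqref{close} give, for every $i$,
\begin{equation}\label{final}
\nn{\wh\Theta^i-\Theta^i}^2+\|X^{N,i}-X^i\|_\bS^2\le C(\delta^2+\cE_N).
\end{equation}
In particular $\|\mu\|^2\le C(1+\delta^2)$. Inserting this in \eqref{delta} and enlarging $N_0$ once more, we get $\delta^2\le C(\eps+1/N)$. This proves the estimate on the states. By \eqref{gap}, $B(X^i,\alpha^i,m)=D_pH(\Theta^i,m)$. The estimate on the coefficients therefore follows from \eqref{close}, \eqref{final}, the Lipschitz continuity of $D_pH$ and the definition of $\cE_N$.
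\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $\cE_N\le C\rho_N$. In case (b) this is \eqref{Ehalf}. In cases (a) and (c), apply the corresponding part of Lemma \ref{lem:sampling} to $H$ and $G$, conditionally on $W^0$. The resulting factors $\E[(1+M_2(m_t))^2]$ and $\E[M_q(m_t)]$ are bounded uniformly in $t$ by Theorem \ref{thm:mfe}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:controls}]
Keep the notation of Proposition \ref{prop:key}. Lemma \ref{lem:arrow}(i) and the growth condition give $\|\alpha^{N,i}-\wh\alpha(X^{N,i},\wh P^i,\mu)\|_\bH^2\le C\delta^2$. By \eqref{final}, we may replace the arguments of $\wh\alpha$ by $(\Theta^i,\ov m^N)$ with a squared error at most $C(\eps+\rho_N)$. Finally, apply the variance argument of Lemma \ref{lem:sampling}, and \eqref{swap} with $r=1$, directly to the components of $\wh\alpha(\theta,\cdot)$. With Theorem \ref{thm:mfe}(ii), this gives $\|\wh\alpha(\Theta^i,\ov m^N)-\alpha^i\|_\bH^2\le C/N$.
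\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Take $k=n$ and
\begin{equation}\label{example}
b=a,\qquad\sigma=\sigma^0=0,\qquad L=\tfrac12(|x|^2+|a|^2),\qquad G(x,m)=\tfrac12|x|^2+\Pi(x,m).
\end{equation}
Then $H=\frac12(|x|^2-|y|^2)$ is strictly monotone in the sense of \cite{JT}. The least running cost of going from $\xi$ to $x$ is $\big((|x|^2+|\xi|^2)\cosh T-2x\cdot\xi\big)/(2\sinh T)$. Up to a term depending only on $\xi^i$, the least total cost for player $i$ of ending at $x^i$ is therefore
\begin{equation}\label{static}
\frac\lambda2|x^i-c^i|^2+\Pi(x^i,m^N_\bx),\qquad c^i=e^{-T}\xi^i,\qquad\lambda=\frac{e^T}{\sinh T}\ge2 .
\end{equation}
We now construct $\Pi$ and the law $m_*$ of $c^i$, which determines $m_0$.

\smallskip\noindent\emph{Step 1 - The measure.}
For each $j\ge1$, let $t_j$ be a large integer, to be chosen last. Set
\[
(M_j,N'_j)=\begin{cases}(1,t_j),&n\le2,\\(t_j^n,t_j^{3n}),&3\le n\le8,\\(t_j^n,t_j^n),&n\ge9,\end{cases}\qquad N_j=2^jN'_j .
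\]
Cut the cube $I_j=(2^{-j},2^{1-j})^n$ into $M_j$ equal cubes of side $\ell_j=2^{-j}M_j^{-1/n}$, and let $\mathcal C_j$ be the set of their centres. The probability measure $m_*$ gives mass $w_j=2^{-j}/M_j$ to each point of $\mathcal C_j$. Define
\[
\delta_j=(w_j/N_j)^{1/2}=2^{-j}(M_jN'_j)^{-1/2},\qquad\tau_j^2=\ell_j^2\min\big\{(M_j\delta_j)^2,M_j\delta_j^{3/2}\big\}.
\]
Then $N_jw_j\ge1$, $\delta_j\le1$ and $\tau_j\le\ell_j$. In each of the three cases,
\begin{equation}\label{tau}
\tau_j^2\ge16^{-j}M_j^{-2/n}\min\big\{M_j/N'_j,\ M_j^{1/4}(N'_j)^{-3/4}\big\}=16^{-j}(N'_j)^{-\gamma_n}.
\end{equation}

\smallskip\noindent\emph{Step 2 - The terminal cost.}
Fix $\varphi\in C_c^\infty(\{|x|<1/2\})$ equal to $1$ on $\{|x|\le1/4\}$. Fix $f\in C_c^\infty((-\frac12,\frac12)^2)$ with $0\le f\le1=f(0)$. For $c\in\mathcal C_j$, put
\[
S_c(m)=\int\varphi\Big(\frac{v-c}{\ell_j}\Big)m(dv)-w_j,\qquad R_c(m)=\int|D\varphi|^2\Big(\frac{v-c}{\ell_j}\Big)m(dv).
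\]
Then set
\[
\Psi_j(m)=1-\frac1{M_j}\sum_{c\in\mathcal C_j}f\Big(\frac{S_c(m)}{\delta_j},\frac{R_c(m)}{\delta_j}\Big),\qquad\eta_j(x)=\tau_j\sum_{c\in\mathcal C_j}(x_1-c_1)\,\varphi\Big(\frac{x-c}{\tau_j}\Big),
\]
and $\Pi(x,m)=\kappa\sum_j2^{-j}\eta_j(x)\Psi_j(m)$, with $\kappa\in(0,1)$. Note that $0\le\Psi_j\le1$ and $\Psi_j(m_*)=0$.

We claim that $\Pi$ is $C\kappa$-regular, with $C$ depending only on $\varphi$ and $f$. Drop the index $j$. For $v$ in the cube centred at $c$,
\[
D_m\Psi(m,v)=-\frac1{M\delta\ell}\big[\partial_1f\,D\varphi+\partial_2f\,D(|D\varphi|^2)\big]\Big(\frac{v-c}\ell\Big),
\]
where $\partial_1f,\partial_2f$ are evaluated at $(S_c(m),R_c(m))/\delta$. Outside the cubes, $D_m\Psi=0$. So $|D_m\Psi|\le C/(M\delta\ell)$, and $D_m\Psi$ is $C/(M\delta\ell^2)$-Lipschitz in $v$.

The Lions derivative of $m\mapsto\partial_af\big((S_c(m),R_c(m))/\delta\big)$ is bounded pointwise by $C(\delta\ell)^{-1}|D\varphi|((v-c)/\ell)$, and it vanishes unless $R_c(m)\le\delta$. Its $L^2(m)$ norm is thus at most $C\delta^{-1/2}\ell^{-1}$. It follows that $D_m\Psi$ is $C/(M\delta^{3/2}\ell^2)$-Lipschitz in $m$ for $\cW_2$.

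On the other hand, $|\eta|\le C\tau^2$, $|D\eta|\le C\tau$ and $|D^2\eta|\le C$. The first derivatives of $\eta\Psi$ are therefore bounded and Lipschitz, with constant
\[
C\Big(1+\frac\tau{M\delta\ell}+\frac{\tau^2}{M\delta^{3/2}\ell^2}\Big)\le3C .
\]
Summing over $j$ proves the claim. We fix $\kappa$ small, independently of $(t_j)$, so that $G$ is $\frac12$-displacement monotone and \eqref{static} is convex in $x^i$ for every $N$.

\smallskip\noindent\emph{Step 3 - The equilibria.}
Since $\Pi(\cdot,m_*)=0$, the path $X_t=e^{-t}\xi^1$ defines the MFE, and $X^i_T=c^i$. In the $N$-player game, set
\[
x^i=c^i-\kappa\lambda^{-1}2^{-j}\tau_j\Psi_j(m^N_\bc)\,e_1\qquad\text{when }c^i\in\mathcal C_j,
\]
where $e_1$ is the first basis vector. Then $|x^i-c^i|<\tau_j/4\le\ell_j/4$. Consequently, in a neighbourhood of this configuration, $\Psi_l(m^N_\bx)=\Psi_l(m^N_\bc)$ for every $l$. Near $x^i$ we also have $D\eta_j=\tau_je_1$, and $\eta_l=0$ for $l\ne j$. So $x^i$ is a critical point of \eqref{static}, and by convexity a minimizer. The cheapest controls leading from $\xi^i$ to $x^i$ are bounded and $\cF^N_0$-measurable. They form an open-loop Nash equilibrium.

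\smallskip\noindent\emph{Step 4 - The lower bound.}
Let $N=N_j$ and $c\in\mathcal C_j$. The variable $NS_c(m^N_\bc)$ is a centred binomial with variance $s^2\ge Nw_j/2\ge1/2$. Its fourth moment is at most $3s^4+s^2\le5s^4$. The Paley--Zygmund inequality gives $\bP(|S_c(m^N_\bc)|\ge\delta_j/2)\ge1/20$, and hence $\E\Psi_j(m^N_\bc)\ge1/20$. By Chebyshev's inequality, $\bP(m^N_\bc(I_j)<2^{-j-1})\le4/N'_j$. For $N'_j\ge3200$, symmetry and \eqref{tau} now give
\begin{align*}
\E|X^{N,1}_T-X^1_T|^2&\ge\kappa^2\lambda^{-2}4^{-j}\tau_j^2\,\E\big[m^N_\bc(I_j)\Psi_j(m^N_\bc)^2\big]\\
&\ge\kappa^2\lambda^{-2}4^{-j}\tau_j^2\,2^{-j-1}\Big(\frac1{400}-\frac4{N'_j}\Big)\ge c_0128^{-j}N_j^{-\gamma_n},
\end{align*}
with $c_0>0$ independent of $j$ and $(t_j)$. It remains to choose each $t_j$ so large that $N'_j\ge3200$ and $\omega(N_j)\ge128^j/c_0$. \qed

\begin{remark}\label{rem:LQ}
In \eqref{example} with $\Pi=0$, moving each endpoint by a distance $(2\eps/\lambda)^{1/2}$ produces an $\eps$-Nash equilibrium. So the term $\eps$ in \eqref{main} is needed. Next take $\Pi(x,m)=x\cdot\int v\,m(dv)$, with $m_0\ne\delta_0$ centred. Assumption \ref{ass:second} holds and $X^i_T=c^i$. The Nash equilibrium solves $\lambda(x^i-c^i)+\bar x+x^i/N=0$, where bars denote averages over the players. Thus $|\bar x-\bar c|\ge|\bar c|/(\lambda+1)$, and $\E|X^{N,i}_T-X^i_T|^2\ge c/N$.
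\end{remark}

\section{Games with interaction through the controls}\label{sec:controls}

Lemma \ref{lem:sampling} is not tied to the model above. We apply it here to a class of games containing those of \cite{JM}.

Let $B=B(x,a)$ be affine, let $L:\R^{n+k}\times\cP_2(\R^{n+k})\to\R$, and write $\Xi=(X,\alpha)$. As in \cite{JM}, the measure arguments of player $i$'s costs $L$ and $G$ are the empirical measures of $(\Xi^j_t)_{j\ne i}$ and $(X^j_T)_{j\ne i}$. An MFE is a control $\alpha\in\cA_1$ which is optimal when these arguments are frozen at $\cL^0(\Xi_t)$ and $\cL^0(X_T)$. We write $DL=(D_xL,D_aL)$.

\begin{assumption}\label{ass:controls}
The functions $L,G$ are $K$-regular, and $D_mL,D_mG$ are $K$-Lipschitz in the measure for $\cW_1$. There are constants $c_a,\lambda>0$ and $c_x,c_G\ge0$ such that, for square-integrable random variables,
\begin{align*}
\E\big[\big(DL(\Xi,\cL(\Xi))-DL(\Xi',\cL(\Xi'))\big)\cdot\Delta\Xi\big]&\ge c_a\E|\Delta\alpha|^2-c_x\E|\Delta X|^2,\\
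\E\big[\big(D_xG(X,\cL(X))-D_xG(X',\cL(X'))\big)\cdot\Delta X\big]&\ge-c_G\E|\Delta X|^2 .
\end{align*}
Moreover, for every $N$, any two controls in $\cA_N$ of one player and their states satisfy
\[
c_a\|\Delta\alpha\|_\bH^2-c_x\|\Delta X\|_\bH^2-c_G\E|\Delta X_T|^2\ge\lambda\|\Delta\alpha\|_\bH^2 .
\]
\end{assumption}

The last condition is automatic if $c_x=c_G=0$. For $b=a$ and constant volatilities, it follows from the condition $c_a-Tc_G-T^2c_x/2>0$ used in \cite{JT,JM}.

\begin{theorem}\label{thm:controls}
Let Assumption \ref{ass:controls} hold, let $m_0\in\cP_2$, and let $\alpha$ be an MFE. There are $N_0$ and $C$, depending on the data and on $\|\alpha\|_\bH$, such that every open-loop Nash equilibrium with $N\ge N_0$ satisfies
\[
\|X^{N,i}-X^i\|_\bS^2+\|\alpha^{N,i}-\alpha^i\|_\bH^2\le C/N,\qquad i\le N.
\]
\end{theorem}

\begin{proof}
\emph{Step 1 - First-order conditions.}
Put $\Delta\Xi^i=\Xi^{N,i}-\Xi^i$, $a_i=\|\Delta\alpha^i\|_\bH$ and $\bar a^2=\frac1N\sum_ia_i^2$. Since the dynamics are affine, $\|\Delta X^i\|_\bS\le Ca_i$. The first-order condition for $\alpha^i$ holds in every direction of $\cA_N$. Indeed, conditioning on $(\xi^i,W^i,W^0)$ turns such a direction and its state variation into an admissible direction of the representative player and its state variation. Subtracting the first-order conditions for $\alpha^{N,i}$ and $\alpha^i$ in the direction $\Delta\alpha^i$, we get
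\begin{multline}\label{foc}
\E\int_0^T\big(DL(\Xi^{N,i}_t,\nu^{N,-i}_t)-DL(\Xi^i_t,\nu_t)\big)\cdot\Delta\Xi^i_t\,dt\\
+\E\big[\big(D_xG(X^{N,i}_T,m^{N,-i}_T)-D_xG(X^i_T,m_T)\big)\cdot\Delta X^i_T\big]=0 .
\end{multline}
Here $\nu_t=\cL^0(\Xi_t)$, $m_T=\cL^0(X_T)$, and $\nu^{N,-i},m^{N,-i}$ are the empirical measures of the other players.

\smallskip\noindent\emph{Step 2 - Using monotonicity.}
In \eqref{foc}, replace $\nu^{N,-i},m^{N,-i}$ by the empirical measures of all $N$ players. By Step 1 of Lemma \ref{lem:sampling}, $DL$ and $D_xG$ are Lipschitz for $\cW_1$, so they change by at most $C(1+a_i+\bar a)/N$ in $L^2$. Also replace $\nu,m$ by the empirical measures of the copies. By the second claim of Lemma \ref{lem:sampling}(a), applied conditionally on $W^0$, this changes them by at most $CN^{-1/2}$ in $L^2$. Averaging over $i$ and applying Assumption \ref{ass:controls} to $N$ equally likely points gives
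\[
\lambda\bar a^2\le C(N^{-1/2}+\bar a/N)\bar a .
\]
Hence $\bar a\le CN^{-1/2}$ for large $N$.

Now use the empirical measures of the copies in all four places in \eqref{foc}. The additional error is at most $C\bar a$ in $L^2$. As in Lemma \ref{lem:mono}, the monotonicity inequalities hold pointwise when the measure is fixed. Therefore $\lambda a_i^2\le C(N^{-1/2}+a_i/N)a_i$, which gives the result.
\end{proof}

\begin{remark}
The hypotheses of the main theorem of \cite{JM} imply Assumption \ref{ass:controls}. Our proof uses only first-order conditions, so it applies to the solutions of their Pontryagin systems. Their theorem also states that the closed-loop equilibrium given by any admissible solution of the Nash system differs from the open-loop one by at most $C/N$, in the squared norms above, summed over the players. Combining this with Theorem \ref{thm:controls} replaces their dimension-dependent rate for states and controls by $1/N$, for both types of equilibria.
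\end{remark}

\appendix
\section{Well-posedness and stability of the forward-backward systems}

We work on $[s,T]$, in the augmented filtration generated by an initial $\sigma$-field and an independent Brownian motion $\ov W$. All dimensions are arbitrary and finite. The unknown is $\Theta=(X,P)$ with $P=(Y,Z)$, and $\nn\Theta^2=\|X\|_\bS^2+\|Y\|_\bS^2+\|Z\|_\bH^2$.

Let $\mathsf F$ and $\mathsf B=(\mathsf B^1,\mathsf B^2)$ map such processes into $\bH$, and let $\mathsf g$ map square-integrable terminal variables into themselves. Write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Assume that, for any two arguments and a.e.\ $t$,
\begin{equation}\label{abstract}
\begin{gathered}
\|\Delta\mathsf F_t\|+\|\Delta\mathsf B_t\|\le\Lambda\|\Delta\Theta_t\|,\qquad\|\Delta\mathsf g\|\le\Lambda\|\Delta X_T\|,\qquad\E[\Delta\mathsf g\cdot\Delta X_T]\ge0,\\
\cD_t:=\E[\Delta\mathsf F_t\cdot\Delta X_t-\Delta\mathsf B_t\cdot\Delta P_t]\ge0,\qquad\|\Delta\mathsf B_t\|^2\le\Lambda\big(\cD_t+\|\Delta X_t\|^2\big).
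\end{gathered}
\end{equation}
In Section \ref{sec:proofs}, $\mathsf F$, $\mathsf B$ and $\mathsf g$ are given by $D_xH$, $D_pH$ and $D_xG$. The matrix $\mathsf B^2$ has zero entries for the Brownian motions which do not drive a given state.

A \emph{perturbation} is a triple $\mathsf p=(e,f,\eta)\in\bH\times\bH\times L^2$, with the product Hilbert norm $\|\mathsf p\|$. Consider
\begin{equation}\label{general}
\begin{cases}
dX_t=(\mathsf B^1_t(\Theta)+e^1_t)dt+(\mathsf B^2_t(\Theta)+e^2_t)d\ov W_t,&X_s=\xi,\\
dY_t=-(\mathsf F_t(\Theta)+f_t)dt+Z_td\ov W_t,&Y_T=\mathsf g(X_T)+\eta .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:fbsde}
Under \eqref{abstract}, the system \eqref{general} has a unique solution for every square-integrable initial condition $\xi$ and every $\mathsf p$. For two sets of such data,
\[
\nn{\Delta\Theta}\le C\big(\|\Delta\xi\|+\|\Delta\mathsf p\|\big),\qquad\E[\Delta\xi\cdot\Delta Y_s]\ge-C\|\Delta\mathsf p\|\big(\|\Delta\xi\|+\|\Delta\mathsf p\|\big),
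\]
where $C$ depends only on $\Lambda$ and $T$.
\end{proposition}

\begin{proof}
\emph{Step 1 - Stability.}
Put $I=\|\Delta\xi\|+\|\Delta\mathsf p\|$. It\^o's formula for $\Delta X\cdot\Delta Y$ gives
\begin{equation}\label{ito}
\E[\Delta\xi\cdot\Delta Y_s]=\E[\Delta\mathsf g\cdot\Delta X_T]+\int_s^T\cD_tdt+\E\bigg[\Delta\eta\cdot\Delta X_T+\int_s^T(\Delta f_t\cdot\Delta X_t-\Delta e_t\cdot\Delta P_t)dt\bigg].
\end{equation}
The first two terms on the right are nonnegative, so $\int_s^T\cD_tdt\le CI\nn{\Delta\Theta}$. The forward equation, Doob's inequality and the last condition in \eqref{abstract} imply
\[
\E\Big[\sup_{s\le r\le t}|\Delta X_r|^2\Big]\le C\Big(I^2+I\nn{\Delta\Theta}+\int_s^t\|\Delta X_r\|^2dr\Big).
\]
By Gronwall's lemma, $\|\Delta X\|_\bS^2\le C(I^2+I\nn{\Delta\Theta})$. It\^o's formula for $|\Delta Y|^2$, followed by the inequalities of Gronwall and Doob, gives $\|\Delta Y\|_\bS^2+\|\Delta Z\|_\bH^2\le C(I^2+\|\Delta X\|_\bS^2)$. Together these yield $\nn{\Delta\Theta}\le CI$. The second estimate now follows from \eqref{ito}.

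\smallskip\noindent\emph{Step 2 - Continuation.}
We use the method of \cite{HP,PW}. For $\lambda\in[0,1]$, the coefficients $(\lambda\mathsf F,\lambda\mathsf B,\lambda\mathsf g)$ satisfy \eqref{abstract} with the same $\Lambda$. For $\lambda=0$ the system is solved by martingale representation. Suppose that it is solvable for all data at some $\lambda$. Send $\Theta$ to the solution at parameter $\lambda$ with perturbation $\mathsf p+\kappa(\mathsf B(\Theta),\mathsf F(\Theta),\mathsf g(X_T))$. By Step 1, this map is a contraction for $\nn\cdot$ whenever $0\le\kappa\le\kappa_0(\Lambda,T)$. Its fixed point solves the system at parameter $\lambda+\kappa$. We reach $\lambda=1$ in finitely many steps.
\end{proof}

\end{document}
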